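\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bz}{\mathbf z}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Harmonic maps into stationary Lorentzian manifolds]{Partial regularity of harmonic maps into stationary Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C43, 58E20, 35B65}
\keywords{Lorentzian harmonic map, Stationary, Partial regularity, Monotonicity formula.}

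\begin{abstract}
We study stationary harmonic maps from a domain in $\R^m$ into a Lorentzian manifold $(N\times\R,\,h_N-\beta(dt+\omega)^2)$ with $N$ compact. When $d\omega\neq0$, the monotonicity formula contains a negative term of the same order as the energy. We prove that small scaled energy on a single ball nevertheless implies smoothness, provided that $\beta|\omega|^2<1$ if $m=3$ and $\beta|\omega|^2<1/3$ if $m\geq4$. Consequently the singular set has locally zero $(m-2)$-dimensional Minkowski content. In dimension three this covers all such targets with spacelike time slices. The static case $\omega=0$ contains the partial regularity theorem of Li and Liu.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^m$ be open, $m\geq3$, and let $(N,h_N)$ be a closed smooth Riemannian manifold, isometrically embedded in $\R^K$. Harmonic maps $u:\Omega\to N$ are the critical points of the Dirichlet energy $\frac12\int|\nabla u|^2$. A weakly harmonic map can be discontinuous everywhere \cite{Ri}. If it is also critical for variations of the domain, then by the theorems of Evans \cite{Ev} and Bethuel \cite{Be} it is smooth away from a closed set of zero $(m-2)$-dimensional Hausdorff measure. The proof has two parts. Compensated compactness gives regularity when the scaled energy is small on \emph{all} small balls, and the monotonicity formula transfers smallness from \emph{one} ball to all smaller balls.

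Lorentzian targets arise in general relativity and in conformal geometry, and for them the second part is problematic, because the energy is indefinite. This paper treats the following class. Let $\beta$ be a smooth positive function and $\omega$ a smooth one-form on $N$. The \emph{standard stationary} metric on $N\times\R$ is
\[
h=h_N-\beta\,(dt+\omega)^2 .
\]
It is \emph{static} if $\omega=0$, while $d\omega$ measures the rotation of the timelike Killing field $\partial_t$. Put
\[
\kappa:=\max_N\beta|\omega|^2_{h_N}.
\]
The slices $N\times\{t\}$ are spacelike exactly when $\kappa<1$. We extend $\beta$ and $\omega$ smoothly to $\R^K$. For $(u,v)\in W^{1,2}(\Omega,N\times\R)$ we set
\[
W:=\nabla v+\omega_i(u)\nabla u^i,\qquad E_h(u,v):=\frac12\int_\Omega\big(|\nabla u|^2-\beta(u)|W|^2\big)dx .
\]
We also use the positive density $e:=|\nabla u|^2+\beta(u)|W|^2$, which is comparable to $|\nabla u|^2+|\nabla v|^2$.

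For static targets, Isobe proved regularity in dimension two \cite{Is2}, and partial regularity for a special class of solutions in higher dimensions \cite{Is1}. Li and Liu \cite{LL} proved that stationary harmonic maps into static targets, with prescribed Dirichlet data, are smooth away from a closed $H^{m-2}$-null set. For general $\omega$, Zhu \cite{Zhu} proved that weakly harmonic maps are smooth when $m=2$; see \cite{AZ} for Dirac-harmonic maps. For $m\geq3$ he proved smoothness under the assumption that $r^{2-m}\int_{B_r(x)}e$ is small for all balls $B_r(x)$. That assumption gives no bound on the singular set, and we know of no earlier partial regularity theorem for stationary maps when $d\omega\ne0$.

Let $\Pi=\Pi(u)$ be the orthogonal projection onto $T_uN$ and let $F_{ij}=(\partial_i\omega_j-\partial_j\omega_i)(u)$. The Euler--Lagrange equations of $E_h$ (cf.\ \cite{Zhu}) can be written as
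\begin{equation}\label{EL}
\begin{cases}
-\Delta u=\Xi\cdot\nabla u+\frac12|W|^2\,\nabla^N\beta(u),\\
\Div(\beta(u)W)=0,
\end{cases}
\qquad \Xi:=\Pi\nabla\Pi-(\nabla\Pi)\Pi+\beta(u)\,\Pi F\Pi\,W .
\end{equation}
Here $\Xi$ takes values in $so(K)\otimes\R^m$ and $|\Xi|^2\le Ce$. Expanding the second equation, we see that $\Delta(u,v)$ is a quadratic form in $\nabla(u,v)$ whose coefficients are smooth functions of $u$. In particular,
\begin{equation}\label{quad}
|\Delta u|+|\Delta v|\le Ce .
\end{equation}

\begin{defn}
A map $(u,v)\in W^{1,2}(\Omega,N\times\R)$ is a \emph{weakly Lorentzian harmonic map} if it solves \eqref{EL} in the sense of distributions.
\end{defn}

\begin{defn}
Such a map is a \emph{stationary Lorentzian harmonic map} if, in addition, $\frac{d}{ds}\big|_{s=0}E_h\big((u,v)\circ(\mathrm{id}+sX)\big)=0$ for every $X\in C_0^\infty(\Omega,\R^m)$.
\end{defn}

Our hypothesis on the target is
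\begin{equation}\label{H}
\kappa<1\ \text{ if } m=3,\qquad\quad \kappa<\tfrac13\ \text{ if } m\geq4 .
\end{equation}
There is no restriction on the derivatives of $\omega$ or $\beta$. We begin with a small energy regularity theorem in which smallness is required on one ball only.

\begin{thm}\label{thm:eps}
Assume \eqref{H}. There are $\epsilon_0>0$ and $C$, depending only on $m$ and the target, with the following property. If $(u,v)$ is a stationary Lorentzian harmonic map in $B_{r_0}(x_0)$ and
\[
\theta:=r_0^{2-m}\int_{B_{r_0}(x_0)}e\,dx\le\epsilon_0,
\]
then $(u,v)\in C^\infty(B_{r_0/2}(x_0))$ and $r_0^2\sup_{B_{r_0/4}(x_0)}e\le C\theta$.
\end{thm}

It leads to our main theorem.

\begin{thm}\label{thm:main}
Assume \eqref{H}, and let $(u,v)\in W^{1,2}(\Omega,N\times\R)$ be a stationary Lorentzian harmonic map. Then $(u,v)$ is smooth outside a relatively closed set $S\subset\Omega$, and for every compact $S'\subset S$,
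\[
\lim_{r\to0}\,r^{-2}\,\big|\{x:\operatorname{dist}(x,S')<r\}\big|=0 .
\]
In particular, $H^{m-2}(S)=0$.
\end{thm}

For $\omega=0$ this contains the partial regularity theorem of \cite{LL}, and no boundary condition is needed. The exponent $m-2$ cannot be lowered, even for constant $v$ and $\omega=0$: Jiang, Li and Yu \cite{JLY} have constructed stationary harmonic maps into compact Riemannian manifolds whose singular sets have dimension $m-2$. We do not know whether the constants in \eqref{H} are optimal. We also do not extend the other result of \cite{LL}, on full regularity in the absence of harmonic spheres, to the case $d\omega\neq0$. Some restriction on the target is necessary, as the following variant of Frehse's example \cite{Fr} shows.

\begin{thm}\label{thm:ex}
For every $m\geq3$ there is a stationary weakly harmonic map from $B_1\subset\R^m$ into a smooth Lorentzian two-torus which is discontinuous everywhere.
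\end{thm}

We now describe the proof of Theorem \ref{thm:eps}. The error in the monotonicity formula is the sum, over all dyadic scales, of the scaled energy of $W$. In the static case $W=\nabla v$ solves a scalar divergence form equation, so this sum converges by the De Giorgi--Nash theorem.\footnote{The arXiv version of \cite{LL} uses instead a $W^{1,p}$ bound on $v$ for all finite $p$. For measurable coefficients, Meyers' theorem provides this only for $p$ close to $2$. We do not use that bound.} In general $dW=u^*d\omega$, and $W$ may concentrate wherever $\nabla u$ does. We replace monotonicity by three estimates. First, the energy on the set where the scaled energy becomes large is bounded \emph{linearly} by the energy of $W$ (Proposition \ref{prop:A}). Secondly, under \eqref{H}, only a small fraction of that energy reaches a still higher level (Proposition \ref{prop:B}). Thirdly, away from this higher level, compensated compactness makes $W$ small. Together these force the scaled energy of $W$ to decay geometrically (Proposition \ref{prop:decay}).

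Several tools are borrowed. Projecting the stress-energy tensor to a plane goes back to Allard \cite{All} and is used by Lin \cite{Lin}. The weak type estimates for the projected equation follow De Philippis and Rindler \cite{DR}; see also \cite{ADHR}. Proposition \ref{prop:B} is close in spirit to recent work on concentrations of divergence free fields and on the anisotropic Michael--Simon inequality \cite{DP,GR,FT,DGPR}, although we prove it directly. In Proposition \ref{prop:A} we use a stopping function as in \cite{DS} and a second moment argument as in \cite{NV}. The gauge argument adapts those of Rivi\`ere--Struwe \cite{RS} and Zhu \cite{Zhu}.

Section \ref{sec:mono} contains the monotonicity formula and the linear estimate that replaces it. Section \ref{sec:blow} contains the blow-up analysis. Theorems \ref{thm:eps} and \ref{thm:main} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:ex} in Section \ref{sec:ex}.

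\section{Monotonicity formula}\label{sec:mono}

In this section we derive the monotonicity formula and use it to bound the energy of the concentration set. At the end we recall three known estimates. Hypothesis \eqref{H} is not needed here, and through Proposition \ref{prop:A} all constants depend only on $m$.

Throughout the paper $k:=m-2$, balls are open, and $M$ is the uncentered Hardy--Littlewood maximal operator. For a measure $\sigma$ on $\R^m$ with total mass $\|\sigma\|$, write
\[
\Theta_\sigma(x,r):=r^{-k}\sigma(B_r(x)),\qquad \cM\sigma(x):=\sup_{r>0}\Theta_\sigma(x,r).
\]
To a map $(u,v)$ we associate the nonnegative matrices $G^+=(\partial_au\cdot\partial_bu)_{a,b}$ and $G^-=\beta(u)W\otimes W$, and the measures
\[
\mu:=e\,dx=\tr(G^++G^-)\,dx,\qquad \nu:=\tr G^-dx .
\]
These objects, and $\nabla u$, are extended by zero outside the domain of the map. We also put
\[
\cR(x,r):=r^{-m}\int_{B_r(x)}G^+(y)(y-x,y-x)\,dy\le\Theta_\mu(x,r).
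\]
The quantities $\Theta_\mu$, $\Theta_\nu$, $\cM\mu$ and $\cR$ are invariant under translations and dilations of the domain.

We shall often use the following covering. Let $A\subset\{\cM\mu>\lambda\}$ be bounded. For $x\in A$ take the largest $r$ with $\Theta_\mu(x,r)=\lambda$. Vitali's lemma selects from these balls a disjoint family $B^j=B_{r_j}(x_j)$ with $A\subset\bigcup 5B^j$. We call them \emph{stopping balls for $A$ at level $\lambda$}. They satisfy
\begin{equation}\label{stop}
\mu(B^j)=\lambda r_j^k,\qquad \Theta_\mu(x_j,s)\le\lambda\ \text{ for } s\geq r_j,\qquad B^j\subset\{\cM\mu>3^{-k}\lambda\}.
\end{equation}

\begin{lem}\label{lem:mono}
Let $(u,v)$ be a stationary Lorentzian harmonic map in $\Omega$. Then
\[
T:=\tfrac12\tr(G^+-G^-)\,I-(G^+-G^-)
\]
is divergence free in $\Omega$. If $B_R(x)\subset\Omega$ and $0<r\le R$, then
\begin{equation}\label{mono}
\Theta_\mu(x,r)+\int_r^R\cR(x,s)\frac{ds}s\le2\Theta_\mu(x,R)+4k\int_r^R\Theta_\nu(x,s)\frac{ds}s .
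\end{equation}
\end{lem}

\begin{proof}
The matrix $G^+-G^-$ is the pull-back of $h$. The usual change of variables therefore shows that stationarity means $\int T:\nabla X=0$ for all $X\in C^\infty_0(\Omega,\R^m)$. Take $x=0$ and let $A=B_R\setminus B_r$. Radial fields $X$ give
\[
\Theta_{\mu-2\nu}(0,R)-\Theta_{\mu-2\nu}(0,r)=2\int_A|y|^{-m}(G^+-G^-)(y,y)\,dy .
\]
Moreover,
\[
\int_A|y|^{-m}G^-(y,y)\,dy\le\int_A|y|^{-k}d\nu=\Theta_\nu(0,R)-\Theta_\nu(0,r)+k\int_r^R\Theta_\nu(0,s)\frac{ds}s .
\]
Hence
\[
\Theta_\mu(0,r)+2\int_A|y|^{-m}G^+(y,y)\,dy\le\Theta_\mu(0,R)+2k\int_r^R\Theta_\nu(0,s)\frac{ds}s .
\]
By Fubini's theorem, $\int_r^R\cR(0,s)\frac{ds}s$ is at most the left-hand side of this inequality. This proves \eqref{mono}.
\end{proof}

The next lemma concerns functions on $\R^k$, where balls are denoted by $B'$. Fix a smooth radial probability density $\varphi$ that is supported in $B_2'$ and positive on $\overline{B_1'}$. Let $X$ be the smooth radial vector field with $\Div X=\varphi$, so that $X=c\,x/|x|^k$ for $|x|\geq2$. Put $X_r=r^{1-k}X(\cdot/r)$. For a matrix field $E$ and a vector field $g$, define
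\[
E^*:=\sup_{r>0}|\partial_bX_r^a*E_{ab}|,\qquad Ig:=|\cdot|^{1-k}*|g| .
\]

\begin{lem}\label{lem:proj}
Let $\rho\geq0$, $E$ and $g$ be integrable and compactly supported in $\R^k$.
\begin{enumerate}
\item[(a)] If $\partial_a\rho=\partial_bE_{ab}+g_a$ for all $a$, then $M\rho\le C(E^*+Ig)$.
\item[(b)] We have $t\,|\{E^*>t\}|\le C\|E\|_1$ for $t>0$. If $E$ is supported in $\overline{B'_s(x_0)}$ and $\int E=0$, then $\int_{|x-x_0|\geq s/\delta}E^*\le C\delta\|E\|_1$ for $0<\delta\le\frac12$.
\item[(c)] If $t\geq C\|\rho\|_1$ and $U=\{M\rho>t\}$, then $\int_{U\cap B_1'}\rho\le5^kt\,|U\cap B_2'|$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $(\Div X_r)*\rho=\partial_bX^a_r*E_{ab}+X^a_r*g_a$ and $|X_r|\le C|x|^{1-k}$. Also $M\rho\le C\sup_r(\Div X_r)*\rho$.

(b) The function $E^*$ is dominated by $M|E|$ and the maximal truncations of the second order Riesz transforms of $E$; for $k=1$ only $M|E|$ occurs. These operators are of weak type $(1,1)$ \cite[Chapter I]{St}. The second assertion follows from $|\nabla^2X_r|\le C|x|^{-k-1}$.

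(c) Any ball on which the mean of $\rho$ exceeds $t$ has radius less than $\frac12$. For $x\in U\cap B_1'$, choose such a ball $B\ni x$ whose radius is more than half the supremum of the possible radii. Then $B\subset U\cap B_2'$, and the mean of $\rho$ on $5B$ is at most $t$. Now apply Vitali's lemma.
\end{proof}

For a subspace $L\subset\R^m$, let $\tr_L$ denote the trace over $L$.

\begin{lem}\label{lem:plane}
Let $(u,v)$ be a stationary Lorentzian harmonic map in $B_8$, and let $L$ be a $k$-dimensional subspace. If $\lambda\geq C\mu(B_8)$, then
\[
\mu\big(B_1\cap\{\cM\mu>\lambda\}\big)\le C\int_{B_8}\big(\tr_LG^++\tr G^-\big)dx .
\]
\end{lem}

\begin{proof}
Write $x=(x',x'')\in L\times L^\perp$ and $e_L=\tr_LG^++\tr G^-$. Let $\chi=\psi(|x'|)^2\psi(|x''|)^2$, where $\psi$ is a cut-off function equal to $1$ on $[0,3]$ and to $0$ on $[4,\infty)$. We integrate $\Div(\chi T)=T\nabla\chi$ in $x''$. This gives $\partial_a\rho=\partial_bE_{ab}+g_a$ on $L$, where $a,b\le k$ and
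\[
\rho=\int\chi e\,dx'',\qquad E_{ab}=\int\chi(e\delta_{ab}-2T_{ab})\,dx'',\qquad g_a=2\int(T\nabla\chi)_a\,dx''.
\]
Put $\rho_L=\int e_L\,dx''$. Then $|E|\le C\rho_L$. Since $G^\pm\geq0$, we have $|T_{ab}|\le C\sqrt{e\,e_L}$ for $a\le k<b$. Also $|\nabla\chi|\le C\sqrt\chi$. Hence, for every $\eta>0$,
\[
|g|\le g_0+\eta\rho+C\eta^{-1}\rho_L ,
\]
where $g_0$ is supported in $\{|x'|\geq3\}$ and $\|g_0\|_1\le C\mu(B_8)$. On $B_2'$ we have $Ig_0\le C\mu(B_8)$, $I\rho\le CM\rho$ and $I\rho_L\le CM\rho_L$. We apply Lemma \ref{lem:proj}(a) with $\eta$ small and absorb $M\rho$, which is finite almost everywhere:
\[
M\rho\le C\big(E^*+M\rho_L+\mu(B_8)\big)\quad\text{a.e. in }B_2'.
\]
For $t\geq C\mu(B_8)$, parts (b) and (c) of the same lemma now give $\int_{B_1'\cap\{M\rho>t\}}\rho\le C\|\rho_L\|_1$. Finally, if $x\in B_1$ and $\Theta_\mu(x,r)>\lambda$, then $r<1$. Thus $\chi=1$ on $B_r(x)$ and $M\rho(x')>c\lambda$. Take $t=c\lambda$.
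\end{proof}

We can now remove the term $\tr_LG^+$. For Riemannian targets $\nu=0$, and the resulting statement is the usual consequence of monotonicity.

\begin{prop}\label{prop:A}
Let $(u,v)$ be a stationary Lorentzian harmonic map in $B_2$. If $\lambda\geq C\mu(B_2)$, then
\[
\mu\big(B_1\cap\{\cM\mu>\lambda\}\big)\le C\nu(B_2).
\]
\end{prop}

\begin{proof}
Let $\lambda_1=\lambda/\Lambda$, where $\Lambda=\Lambda(m)$ is a large constant fixed in Step 3. We may assume $\mu(B_2)\le\lambda_1/4$. Put $Z=B_1\cap\{\cM\mu>\lambda\}$ and $\sigma=\mu\lfloor Z$. We suppose that $\nu(B_2)<\eta\|\sigma\|$ and derive a contradiction for small $\eta=\eta(m)$.

\emph{Step 1: a stopping function.} For $x\in Z$ let $R(x)\in(0,1)$ be the largest $r$ with $\Theta_\mu(x,r)=\lambda_1$. By the Besicovitch maximal inequality there is a Borel set $Z_0\subset Z$ with $\sigma(Z_0)\geq\frac12\|\sigma\|$ such that
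\[
\nu(B_s(x))\le C\eta\,\sigma(B_s(x))\qquad\text{for all }x\in Z_0,\ s>0 .
\]
We may also arrange that $\inf_{Z_0}R>0$. Define
\[
d(y):=\inf_{x\in Z_0}\big(|x-y|+R(x)\big).
\]
This function is $1$-Lipschitz and has a positive lower bound, and $d\le R$ on $Z_0$. If $s>d(y)$, there is $x\in Z_0$ with $R(x)<s$ and $B_s(y)\subset B_{2s}(x)\subset B_{3s}(y)$. Therefore
\begin{equation}\label{A1}
\Theta_\mu(y,s)\le2^k\lambda_1,\qquad\Theta_\nu(y,s)\le C\eta\,\Theta_\sigma(y,3s)\qquad\text{for }s>d(y).
\end{equation}
For a function $0\le F(y,s)\le\Theta_\mu(y,s)$ put
\[
\av F:=\iint_{\{d(y)<s<1\}}F(y,s)\frac{ds}s\,d\sigma(y)<\infty .
\]
By \eqref{A1}, $\Theta_\mu(y,s)\le C_A\lambda_1$ whenever $s>d(y)/A$, for any $A\geq1$. So enlarging the range of integration to $d(y)/A<s<A$ increases the integral by at most $C_A\lambda_1\|\sigma\|$. In particular,
\begin{equation}\label{A2}
\av{\Theta_\nu}\le C\eta\big(\av{\Theta_\sigma}+\lambda_1\|\sigma\|\big).
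\end{equation}

\emph{Step 2: use of the monotonicity formula.} We apply \eqref{mono} between the radii $d(y)$ and $1$ for $y\in Z$ with $d(y)<1$. We also apply it between $R(y)$ and $1$ for $y\in Z_0$. Since $\Theta_\mu(y,1)\le\lambda_1/4$, integration with respect to $\sigma$ gives
\begin{equation}\label{A3}
\av\cR\le\lambda_1\|\sigma\|+C\av{\Theta_\nu},\qquad\quad\lambda_1\|\sigma\|\le C\av{\Theta_\nu}.
\end{equation}

\emph{Step 3: a reverse inequality.} We claim that
\begin{equation}\label{A4}
\av{\Theta_\sigma}\le C\big(\av{\Theta_\nu}+\av\cR+\lambda_1\|\sigma\|\big).
\end{equation}
Fix $s<1/20$ and a maximal $s$-separated subset $\{y_i\}$ of $Z\cap\{d<s\}$. The balls $B_{2s}(y_i)$ have bounded overlap and lie in $\{d<3s\}$, and
\[
\int_{\{d<s\}}\Theta_\sigma(y,s)\,d\sigma(y)\le s^{-k}\sum_i\sigma(B_{2s}(y_i))^2 .
\]
Let $B=B_{2s}(y_i)$ have positive $\sigma$-measure. Let $\ell_1\geq\dots\geq\ell_m$ be the eigenvalues of the covariance matrix of the probability measure $\sigma\lfloor B/\sigma(B)$. Let $\tau\in(0,1)$ be a small parameter.

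Suppose first that $\ell_k\le\tau^2s^2$. By Chebyshev's inequality, half of the mass of $\sigma\lfloor B$ lies within distance $3\tau s$ of an affine $(k-1)$-plane. This part of $B$ splits into at most $C\tau^{1-k}$ sets of diameter less than $\tau s$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{A5}
s^{-k}\sigma(B)^2\le Cs^{-k}\tau^{1-k}\int_B\sigma(B_{\tau s}(y))\,d\sigma(y)=C\tau\int_B\Theta_\sigma(y,\tau s)\,d\sigma(y).
\end{equation}

Suppose next that $\ell_k>\tau^2s^2$, and let $L$ be spanned by the first $k$ eigenvectors. For almost every $x$,
\[
\fint_BG^+(x)(x-y,x-y)\,d\sigma(y)\geq\tau^2s^2\tr_LG^+(x).
\]
We integrate over $x\in8B$ and note that $8B\subset B_{18s}(y)$ for $y\in B$:
\[
\int_{8B}\big(\tr_LG^++\tr G^-\big)dx\le C\tau^{-2}s^k\fint_B(\cR+\Theta_\nu)(y,18s)\,d\sigma(y).
\]
By \eqref{A1}, $\Theta_\mu(x,r)\le C\lambda_1$ for $x\in B$ and $r\geq2s$. Hence, for $\Lambda(m)$ large, each $x\in Z\cap B$ satisfies $\Theta_\mu(x,r)>\lambda$ for some $r<2s$. For the same reason, the rescaled Lemma \ref{lem:plane} applies on $8B$. It bounds $\sigma(B)$ by a constant times the last integral, so
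\begin{equation}\label{A6}
s^{-k}\sigma(B)^2\le C\tau^{-2}\int_B(\cR+\Theta_\nu)(y,18s)\,d\sigma(y).
\end{equation}

Now sum \eqref{A5} and \eqref{A6} over $i$, and integrate with respect to $ds/s$ over $(0,1/20)$. The scales $s\geq1/20$ contribute at most $C\lambda_1\|\sigma\|$ to $\av{\Theta_\sigma}$. With the remark in Step 1 on the range of integration, we obtain
\[
\av{\Theta_\sigma}\le C\tau\av{\Theta_\sigma}+C\tau^{-2}\big(\av\cR+\av{\Theta_\nu}\big)+C_\tau\lambda_1\|\sigma\| .
\]
A small $\tau=\tau(m)$ gives \eqref{A4}.

Combining \eqref{A2}, \eqref{A3} and \eqref{A4}, we find $0<\av{\Theta_\nu}\le C\eta\av{\Theta_\nu}<\infty$. This is impossible for small $\eta$.
\end{proof}

We close the section with the known estimates needed later. Let $w_B$ be the mean of $w$ on a ball $B$, and let $w^\#(x)=\sup_{B\ni x}\fint_B|w-w_B|$. Let $\cG F(x)$ be the supremum of $|\int F\varphi|$ over all $s>0$ and all $\varphi\in C_0^\infty(B_s(x))$ with $|\varphi|+s|\nabla\varphi|\le s^{-m}$.

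\begin{thm}\label{thm:known}
Let $B\subset\R^m$ be a ball, and extend fields on $B$ by zero.
\begin{enumerate}
\item[(i)] {\rm(\cite[Lemma 3.1 and Section 4]{RS})} Let $\Xi\in L^2(B,so(K)\otimes\R^m)$ satisfy $\cM(|\Xi|^2dx)\le\lambda\le\epsilon(m,K)$. Then there is $P\in W^{1,2}(B,SO(K))$ such that $a:=P^{-1}\nabla P+P^{-1}\Xi P$ is divergence free in $B$ and $\cM\big((|\nabla P|^2+|a|^2)dx\big)\le C\lambda$.
\item[(ii)] {\rm(Fefferman--Phong inequality, \cite{CF})} If $1<p<2$ and $\cM(V^2dx)\le\lambda$, then $\|V(w-w_B)\|_{L^p(B)}\le C\sqrt\lambda\,\|\nabla w\|_{L^p(B)}$ for $w\in W^{1,p}(B)$.
\item[(iii)] {\rm(\cite[Chapter IV, \S2.1]{St})} If $F,\cG F\in L^1(\R^m)$ and $w\in L^\infty(\R^m)$, then $|\int wF|\le C\int w^\#\,\cG F$.
\end{enumerate}
\end{thm}

\section{Blow-up analysis}\label{sec:blow}

In this section we show that when the scaled energy is small, only a small fraction of it lies where $\cM\mu$ exceeds a fixed level. This is the only place where \eqref{H} enters, and we assume it from now on. Constants may now depend on the target.

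We call a stationary Lorentzian harmonic map \emph{$(\lambda,R)$-admissible} if its domain contains $B_R$ and $\Theta_\mu(0,s)\le\lambda$ for all $s\geq1$.

\begin{prop}\label{prop:B}
Given $\lambda_*,\delta_*>0$, there are $\epsilon>0$ and $R>1$ such that every $(\lambda,R)$-admissible map with $0<\lambda\le\epsilon$ satisfies
\[
\mu\big(B_1\cap\{\cM\mu>\lambda_*\}\big)\le\delta_*\lambda .
\]
\end{prop}

\begin{proof}
Consider the Euclidean space of triples $\bp=(A^+,A^-,c)$, where $A^\pm$ are symmetric $m\times m$ matrices and $c\in\R$. Define the linear maps
\[
e(\bp)=\tr(A^++A^-),\qquad T(\bp)=\tfrac12\tr(A^+-A^-)I-(A^+-A^-).
\]
Let $\Sigma=\{A^\pm\geq0,\ e(\bp)=1,\ 0\le c\le1\}$ and $\Sigma_0=\Sigma\cap\{c=0\}$. To a map we associate the set $Y=\{\cM\mu>\lambda_*\}$ and the field $\bp(x)=(G^+,G^-,e1_Y)$.

Take any sequence of $(\lambda_i,R_i)$-admissible maps with $\lambda_i\to0$ and $R_i\to\infty$. A subsequence of $\lambda_i^{-1}\bp_i\,dx$ converges weakly to $\bq\,\mu_\infty$, where $\mu_\infty$ is a Radon measure and $\bq$ takes values in $\Sigma$. Let $\Gamma\subset\Sigma$ be the closure of the union of the $\mu_\infty$-essential ranges of $\bq$, over all such limits. The proposition follows by compactness once we prove that $\Gamma\subset\Sigma_0$.

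\emph{Step 1: $T(\bq)$ has rank at least $k$ for every $\bq\in\Gamma$.} Take a sequence as above. Subtract from $(u_i,v_i)$ its mean $(\bar u_i,\bar v_i)$ on $B_1$ and divide by $\sqrt{\lambda_i}$. The resulting maps are bounded in $W^{1,2}_{loc}$, and by \eqref{quad} their Laplacians tend to zero in $L^1_{loc}$. Any weak limit is therefore harmonic on $\R^m$, with energy at most $Cs^{m-2}$ on $B_s$ for $s\geq1$. So it is constant, and hence zero. Thus $\lambda_i^{-1/2}(v_i-\bar v_i)\to0$ in $L^2_{loc}$. For $0\le\phi\in C_0^\infty(\R^m)$, we test $\Div(\beta(u_i)W_i)=0$ with $\phi(v_i-\bar v_i)$:
\[
\int\phi\,\beta(u_i)|W_i|^2\le\sqrt\kappa\,\Big(\int\phi\,\beta(u_i)|W_i|^2\Big)^{1/2}\Big(\int\phi|\nabla u_i|^2\Big)^{1/2}+o(\lambda_i).
\]
It follows that $\tr A^-\le\kappa\tr A^+$ on $\Gamma$. In particular $a:=\frac12\tr(A^+-A^-)>0$.

Suppose that the kernel of $T(\bq)$ contains a three-dimensional subspace $V$. Then $\tr_V(A^+-A^-)=3a$. For $m=3$ this says $2a=3a$, which is false. For $m\geq4$ it gives $\tr A^+\geq3a$, that is, $3\tr A^-\geq\tr A^+$. This contradicts $\kappa<\frac13$.

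\emph{Step 2: an extreme point.} Suppose that $\Gamma\not\subset\Sigma_0$. Let $\bz=(0,0,-z)$, and let $\bq_0$ be a point of $\Gamma\cup\Sigma_0$ farthest from $\bz$. For $z$ large, the last coordinate $c_0$ of $\bq_0$ is positive, so $\bq_0\in\Gamma$. We fix such a $z$. In the rest of the proof, constants may depend on $\bz$ and $\bq_0$, but not on the parameters $\delta$ and $\Lambda$ introduced below.

The linear function $\ell(\bp)=(\bq_0-\bz)\cdot(e(\bp)\bq_0-\bp)$ satisfies
\[
\tfrac12|\bq-\bq_0|^2\le\ell(\bq)\le C|\bq-\bq_0|\qquad\text{on }\Gamma\cup\Sigma_0 .
\]
For small $\delta>0$, the convex, positively homogeneous function
\[
\Psi(\bp):=|\bp-e(\bp)\bq_0|-\delta e(\bp)-\delta^{-1}\ell(\bp)
\]
is therefore nonpositive on $\Gamma\cup\Sigma_0$. By Jensen's inequality, $\Psi(\int\phi\,\bq\,d\mu_\infty)\le0$ for every limit and every compactly supported continuous $\phi\geq0$. By compactness and the Arzel\`a--Ascoli theorem, for each $C_1$ there are $\epsilon',R'$ such that
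\begin{equation}\label{B1}
\Psi\Big(\int\phi\,\bp\,dx\Big)\le\delta\lambda
\end{equation}
whenever the map is $(\lambda,R')$-admissible with $\lambda\le\epsilon'$, and $\phi\geq0$ is $C_1$-Lipschitz with support in $\overline{B_{10}}$.

Fix $\chi\in C_0^\infty(B_3)$ with $0\le\chi\le1$ and $\chi=1$ on $B_2$. We claim that there are stationary maps on $B_8$ for which $\theta:=\mu(B_8)>0$ is arbitrarily small and
\begin{equation}\label{B2}
\theta\le C\mu(B_1),\qquad\int\chi\,\ell(\bp)\,dx\le C\delta^2\theta .
\end{equation}
Indeed, for some limit the set $\{|\bq-\bq_0|<\delta^2\}$ has positive $\mu_\infty$-measure. Almost every point $x_0$ of this set is a Lebesgue point of $\bq$. Almost every point also has arbitrarily small radii $r$ with $\mu_\infty(\overline{B_{8r}(x_0)})\le C(m)\mu_\infty(B_r(x_0))$. Fix such $x_0$ and a small such $r$. Restrict the $i$-th map of the sequence to $B_{8r}(x_0)$ and rescale. For large $i$ this gives \eqref{B2}. The restriction does not change $Y_i\cap B_{3r}(x_0)$, because balls of radius at least $r$ centered in $B_{3r}(x_0)$ have scaled energy $O(\lambda_i)<\lambda_*$.

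\emph{Step 3: decomposition.} Choose $\Lambda$ large depending on $\delta$. Then choose a map satisfying \eqref{B2} with $\lambda:=\Lambda\theta<\min\{\epsilon',\lambda_*\}$. Let $B^j$ be stopping balls for $B_3\cap\{\cM\mu>\lambda\}$ at level $\lambda$. Since $\sum r_j^k\le1/\Lambda$, we can order them by decreasing radius.

Take cut-off functions $\psi_j$ with $\psi_j=1$ on $5B^j$, support in $10B^j$, and $|\nabla\psi_j|\le C/r_j$. Put
\[
\chi_j=\chi\psi_j\prod_{i<j}(1-\psi_i),\qquad\chi_0=\chi-\sum_{j\geq1}\chi_j .
\]
Then $\chi_0\geq0$, and $\chi_0=0$ on $Y$. By disjointness, each point lies in at most $C(m)$ of the balls $10B^i$ with radii in a given dyadic range. Summing a geometric series gives $|\nabla\chi_j|\le C(m)/r_j$, and this determines the constant $C_1$ above.

For $\Lambda$ large, the map rescaled from $B^j$ to $B_1$ is $(\lambda,R')$-admissible by \eqref{stop}. So \eqref{B1} gives $\Psi(\int\chi_j\bp)\le\delta\lambda r_j^k=\delta\mu(B^j)$. Outside $Y$ we have $\Psi(\bp(x))\le0$. Summing and using \eqref{B2}, we obtain
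\begin{equation}\label{B3}
\sum_{j\geq1}\Big|\int\chi_j(\bp-e\bq_0)\Big|+\int\chi_0|\bp-e\bq_0|\le2\delta\theta+\delta^{-1}\int\chi\,\ell(\bp)\le C\delta\theta .
\end{equation}
Since $|\bp-e\bq_0|\geq c_0e$ outside $Y$, it follows that
\begin{equation}\label{B4}
\int\chi_0e\le C\delta\theta .
\end{equation}

\emph{Step 4: projection.} By Step 1 we can choose orthonormal coordinates $x=(x',x'')\in\R^k\times\R^2$ in which $T(\bq_0)$ is diagonal and its first $k$ entries $s_a$ are nonzero. Let $\rho=\int\chi e\,dx''$. Integrating $\Div(\chi T)=T\nabla\chi$ in $x''$ gives
\[
\partial_a\rho=\partial_b\sum_{j\geq0}(E_j)_{ab}+g_a,\qquad(E_j)_{ab}=-s_a^{-1}\int\chi_j\,T(\bp-e\bq_0)_{ab}\,dx'',\qquad\|g\|_1\le C\theta .
\]
For $j\geq1$, the field $E_j$ is supported in $B'_{10r_j}(x_j')$ and $\|E_j\|_1\le C\mu(B^j)$. Subtract from $E_j$ its mean on this ball, and add these corrections to $E_0$. By \eqref{B3} we then have $\int E_j=0$ for $j\geq1$ and $\|E_0\|_1\le C\delta\theta$.

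Let $V=\bigcup_jB'_{10r_j/\delta}(x_j')$ and $t=\sqrt\Lambda\,\theta$. Then $|V|\le C\delta^{-k}/\Lambda$, and Lemma \ref{lem:proj}(b) gives
\[
\int_{\R^k\setminus V}\sum_{j\geq1}E_j^*\le C\delta\theta .
\]
Moreover $Ig\le C\delta M|g|+\delta^{1-k}\|g\|_1$, and the last term is much smaller than $t$ for $\Lambda$ large. Parts (a) and (b) of Lemma \ref{lem:proj} therefore yield
\[
t\,|\{M\rho>t\}|\le C\delta^{-k}\Lambda^{-1/2}\theta+C\delta\theta\le C\delta\theta .
\]
By part (c), $\int_{B_1'\cap\{M\rho>t\}}\rho\le C\delta\theta$.

If $x\in B_1$ and $\chi_j(x)>0$ for some $j\geq1$, then $x\in10B^j$ and $B^j\subset B_2$. Hence $M\rho(x')\geq c\lambda>t$. At all other points of $B_1$ we have $\chi_0=1$. Together with \eqref{B4} this gives $\mu(B_1)\le C\delta\theta$, which contradicts \eqref{B2} for small $\delta$.
\end{proof}

Propositions \ref{prop:A} and \ref{prop:B} combine as follows. Note that the right-hand side below involves only $W$.

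\begin{cor}\label{cor:key}
Given $\lambda_*,\delta>0$, there is $\epsilon>0$ such that every stationary Lorentzian harmonic map in $B_8$ with $\mu(B_8)\le\epsilon$ satisfies
\[
\mu\big(B_3\cap\{\cM\mu>\lambda_*\}\big)\le\delta\,\nu(B_8).
\]
\end{cor}

\begin{proof}
Let $Y=\{\cM\mu>\lambda_*\}$. Fix $\lambda<\lambda_*$ and $R$ for which Proposition \ref{prop:B} holds with a given $\delta_*$. Let $B^j$ be stopping balls for $B_3\cap Y$ at level $\lambda$. If $\epsilon$ is small, then $5RB^j\subset B_4$ for all $j$. Applying Proposition \ref{prop:B} at the scale of $5B^j$, we get $\mu(Y\cap5B^j)\le5^k\delta_*\mu(B^j)$. By \eqref{stop} and the rescaled Proposition \ref{prop:A},
\[
\sum_j\mu(B^j)\le\mu\big(B_4\cap\{\cM\mu>3^{-k}\lambda\}\big)\le C(m)\nu(B_8).
\]
It remains to take $\delta_*=\delta/(5^kC(m))$.
\end{proof}

\section{Proof of Theorem \ref{thm:eps} and Theorem \ref{thm:main}}\label{sec:proof}

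In this section we prove a decay estimate and deduce the two regularity theorems. Fix $p\in(1,\frac m{m-1})$, so that its conjugate exponent satisfies $p'>m$. Let $q=\frac{2m}{m+1}<2$ and $M_qF=(M|F|^q)^{1/q}$. Define
\[
D(x,r):=r\Big(\fint_{B_r(x)}|\nabla u|^p\Big)^{1/p},\qquad f(x):=\min\Big\{1,\sup_{r>0}D(x,r)\Big\},
\]
\[
\Phi(x,r):=D(x,r)^2+\Theta_\nu(x,r)\le C\Theta_\mu(x,r).
\]
Splitting $F\in L^2(\R^m)$ into its parts inside and outside $B_{2r}(x)$, and using the boundedness of $M_q$ on $L^2$, we have
\begin{equation}\label{max}
\int_{B_r(x)}(M_qF)^2\le Cr^k\sup_{s\geq r}s^{-k}\int_{B_s(x)}|F|^2 .
\end{equation}

We need a weighted form of the div-curl estimate of \cite{CLMS}.

\begin{lem}\label{lem:divcurl}
Let $B=B_r(x_0)$, with $7B$ contained in the domain of $u$. Let $a\in L^2(2B,\R^m)$ be divergence free, and let $b\in W^{1,2}(2B)$. Let $\phi\in C_0^\infty(B)$ satisfy $\|\nabla\phi\|_{p'}\le r^{m/p'-1}$, and let $H$ be a Lipschitz function on $N$. Put $w=\phi\,(H(u)-H(u)_B)$. Then, with $C$ depending also on $H$,
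\[
\Big|\int w\,a\cdot\nabla b\Big|\le C\int_{3B}f\,M_qa\,M_q\nabla b .
\]
\end{lem}

\begin{proof}
We may assume $B=B_1$. Put $Q=M_qa\,M_q\nabla b\in L^1$ and $Q_0=\inf_{B_3}Q$. If $B_s(x)\subset B_2$ and $\varphi\in C_0^\infty(B_s(x))$, the Sobolev--Poincar\'e inequality gives
\begin{equation}\label{clms}
\Big|\int\varphi\,a\cdot\nabla b\Big|=\Big|\int(b-b_{B_s(x)})\,a\cdot\nabla\varphi\Big|\le C\|\nabla\varphi\|_\infty\|a\|_{L^q(B_s(x))}\|\nabla b\|_{L^q(B_s(x))}.
\end{equation}
Take a cut-off function $\zeta\in C_0^\infty(B_{3/2})$ with $\zeta=1$ on $B_1$. Let $F=\zeta(a\cdot\nabla b-c)$, where $c$ is chosen so that $\int F=0$. By \eqref{clms}, $|c|\le CQ_0$. For test functions at a scale $s\le\frac14$ we use \eqref{clms} on $B_s(x)$, and for larger scales we use it on $B_2$. This gives $\cG F\le CQ$ on $B_3$. Since $\int F=0$, it also gives $\cG F(x)\le CQ_0|x|^{-m-1}$ outside $B_3$.

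As $w$ is supported in $B_1$, we have $w^\#\geq C^{-1}\|w\|_1$ on $B_3$ and $w^\#\le C\|w\|_1$ outside $B_3$. Theorem \ref{thm:known}(iii) now yields $|\int w\,a\cdot\nabla b|\le C\int_{B_3}w^\#Q$.

It remains to show that $w^\#\le Cf$ on $B_3$. The functions $\phi$ and $w$ are bounded by $C$. Let $x\in B_3$ and $D^*=\sup_sD(x,s)$. For $s\geq1$ we have $\fint_{B_s(x)}|w|\le CD(x,4)$. For $s<1$, telescoping the means of $H(u)$ up to $B_4(x)$ gives
\[
\Big(\fint_{B_s(x)}|H(u)-H(u)_B|^p\Big)^{1/p}\le C(1+|\log s|)D^* .
\]
Hence $s\fint_{B_s(x)}|\nabla w|\le CD^*+Cs^{1-m/p'}(1+|\log s|)D^*\le CD^*$. The Poincar\'e inequality completes the proof.
\end{proof}

\begin{prop}\label{prop:decay}
There are $\epsilon_1>0$ and $\tau\in(0,1)$ such that, if $(u,v)$ is a stationary Lorentzian harmonic map in $B_r(x)$ with $\Theta_\mu(x,r)\le\epsilon_1$, then $\Phi(x,\tau r)\le\frac12\Phi(x,r)$.
\end{prop}

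\begin{proof}
We may assume that the ball is $B_8$, and we write $\Phi_0=\Phi(0,8)$. Let $\lambda_*\in(0,1)$ be small, to be fixed at the end. No constant $C$ below depends on $\lambda_*$. By Corollary \ref{cor:key} we can choose $\epsilon_1$, depending on $\lambda_*$, so that
\begin{equation}\label{D0}
\mu(B_8)\le\lambda_*,\qquad\mu\big(B_3\cap\{\cM\mu>3^{-k}\lambda_*\}\big)\le\lambda_*\nu(B_8).
\end{equation}

\emph{Step 1: a gauge adapted to the good set.} Let $Y=\{\cM\mu>\lambda_*\}$ and $\tilde\mu=(M_q\sqrt e)^2dx$. Take stopping balls $B^j$ for $B_2\cap Y$ at level $\lambda_*$. They lie in $B_3$, and $\tilde\mu(5B^j)\le C\mu(B^j)$ by \eqref{max} and \eqref{stop}. So \eqref{stop} and \eqref{D0} give
\begin{equation}\label{D1}
\tilde\mu(B_2\cap Y)\le C\lambda_*\Phi_0 .
\end{equation}
A ball that meets $Y^c$ is contained in a ball of twice the radius centered in $Y^c$. Hence $\cM(\mu\lfloor Y^c)\le C\lambda_*$ everywhere, and by \eqref{max} the same holds for $\tilde\mu\lfloor Y^c$.

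We apply Theorem \ref{thm:known}(i) to $\Xi1_{Y^c}$ on $B_3$, obtaining $P$ and $a$. By \eqref{EL},
\begin{equation}\label{D2}
-\Div(P^{-1}\nabla u)=a\cdot P^{-1}\nabla u+g\quad\text{in }B_3,\qquad|g|\le C(e1_Y+|W|^2).
\end{equation}
Define
\[
\hat\mu:=\big((M_qa)^2+(M_q\nabla P)^2\big)dx+\tilde\mu\lfloor Y^c,\qquad\gamma:=f\hat\mu+\mu\lfloor(B_3\cap Y)+\nu .
\]
By \eqref{max}, $\cM\hat\mu\le C\lambda_*$ everywhere.

\emph{Step 2: decay of $D$ with a source.} We claim that if $B=B_r(x)$, $7B\subset B_3$ and $0<s<1$, then
\begin{equation}\label{D3}
D(x,sr)\le C\big(s+s^{1-m/p}\sqrt{\lambda_*}\big)D(x,r)+Cs^{1-m/p}\,\Theta_\gamma(x,3r).
\end{equation}
By scaling we may take $r=1$. Put $\tilde u=P^{-1}(u-u_B)$. Theorem \ref{thm:known}(ii) gives
\begin{equation}\label{D4}
\big\|(|\nabla P|+|a|)\,|u-u_B|\big\|_{L^p(B)}\le C\sqrt{\lambda_*}\,\|\nabla u\|_{L^p(B)} .
\end{equation}
In particular, the right-hand side bounds $\|\nabla\tilde u-P^{-1}\nabla u\|_{L^p(B)}$. Let $\phi\in C_0^\infty(B)$ with $\|\nabla\phi\|_{p'}\le1$, so that $|\phi|\le C$. Since $\Div a=0$,
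\[
\int\phi\,a_{ij}\cdot(P^{-1})_{jl}\nabla u^l=-\int(u-u_B)^l(P^{-1})_{jl}\,a_{ij}\cdot\nabla\phi-\int\phi\,(u-u_B)^l\,a_{ij}\cdot\nabla(P^{-1})_{jl}.
\]
The first integral on the right is controlled by \eqref{D4}. The second is at most $C\int_{3B}f\,d\hat\mu$ by Lemma \ref{lem:divcurl}. With \eqref{D2} we conclude that
\[
\|\Delta\tilde u\|_{W^{-1,p}(B)}\le C\sqrt{\lambda_*}\,\|\nabla u\|_{L^p(B)}+C\gamma(3B).
\]
Let $u_0$ be harmonic in $B$ with the same boundary values as $\tilde u$. Then $\|\nabla(\tilde u-u_0)\|_{L^p(B)}$ obeys the same bound, and $\|\nabla u_0\|_{L^p(sB)}\le Cs^{m/p}\|\nabla u_0\|_{L^p(B)}$. Therefore
\[
\|\nabla u\|_{L^p(sB)}\le C\big(s^{m/p}+\sqrt{\lambda_*}\big)\|\nabla u\|_{L^p(B)}+C\gamma(3B),
\]
which is \eqref{D3}.

\emph{Step 3: an $L^2(\hat\mu)$ bound for $f$.} Fix $s=s_0$ in \eqref{D3} with $Cs_0\le\frac14$. Take $\lambda_*$ so small that the coefficient of $D(x,r)$ is at most $\frac12$. Let $2\le t_1<t_2\le3$ and $x\in B_{t_1}$. We iterate \eqref{D3}, starting from $r=(t_2-t_1)/7$, and use the trivial bound $D(x,r')\le C(r')^{1-m/p}D(0,8)$ for $r'\geq r$. Since $f\le1$, this gives
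\begin{equation}\label{D5}
f(x)\le C(t_2-t_1)^{1-m/p}D(0,8)+C\cM(f1_{B_{t_2}}\hat\mu)(x)+C\min\{1,\cM\sigma(x)\},
\end{equation}
where $\sigma=\mu\lfloor(B_3\cap Y)+\nu$. By \eqref{D0}, $\|\sigma\|\le2\nu(B_8)\le C\Phi_0$.

Because $\cM\hat\mu\le C\lambda_*$, Vitali's lemma gives $\hat\mu(\{\cM\sigma'>t\})\le C\lambda_*\|\sigma'\|/t$ for every finite measure $\sigma'$. This has two consequences. First,
\[
\int\min\{1,\cM\sigma\}^2d\hat\mu=\int_0^12t\,\hat\mu(\{\cM\sigma>t\})\,dt\le C\lambda_*\Phi_0 .
\]
Secondly, the operator $F\mapsto\cM(|F|\hat\mu)$ is of weak type $(1,1)$ and bounded on $L^\infty$ with respect to $\hat\mu$, both with constant $C\lambda_*$. By interpolation its norm on $L^2(\hat\mu)$ is at most $C\lambda_*$. So \eqref{D5} shows that the bounded function $J(t):=\int_{B_t}f^2d\hat\mu$ satisfies
\[
J(t_1)\le C\lambda_*^2J(t_2)+C\lambda_*(t_2-t_1)^{2-2m/p}\Phi_0 .
\]
For $C\lambda_*^2\le\frac12$, the iteration lemma \cite[Chapter V, Lemma 3.1]{Gi} gives $J(2)\le C\lambda_*\Phi_0$. Using \eqref{D1}, \eqref{D0} and the Cauchy--Schwarz inequality, we deduce
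\begin{equation}\label{D6}
\int_{B_2}f^2d\tilde\mu\le C\lambda_*\Phi_0,\qquad\gamma(B_2)\le\big(J(2)\hat\mu(B_2)\big)^{1/2}+2\nu(B_8)\le C\sqrt{\lambda_*\Phi_0}.
\end{equation}

\emph{Step 4: decay of $W$.} Let $\bar\omega$ be the mean of $\omega(u)$ on $B_{1/2}$. Take a cut-off function $\zeta\in C_0^\infty(B_{1/2})$ with $\zeta=1$ on $B_{1/4}$, and put $A=\zeta(\omega_i(u)-\bar\omega_i)\nabla u^i$. There is $v_1\in W_0^{1,2}(B_1)$ such that $W_1:=\nabla v_1+A$ satisfies $\Div(\beta(u)W_1)=0$ in $B_1$. By Lemma \ref{lem:divcurl},
\[
\int_{B_1}\beta(u)|W_1|^2=\int\beta(u)W_1\cdot A\le C\int_{B_2}f\,M_qW_1\,M_q\nabla u\le C\|W_1\|_2\Big(\int_{B_2}f^2d\tilde\mu\Big)^{1/2}.
\]
Thus $\|W_1\|_2^2\le C\lambda_*\Phi_0$ by \eqref{D6}.

In $B_{1/4}$ we have $W-W_1=\nabla v_0$, where $v_0=v+\bar\omega_iu^i-v_1$ solves $\Div(\beta(u)\nabla v_0)=0$. The De Giorgi--Nash theorem and Caccioppoli's inequality provide $\alpha\in(0,1)$, depending only on $m$ and $\beta$, such that
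\[
\int_{B_s}|\nabla v_0|^2\le Cs^{k+2\alpha}\int_{B_{1/4}}|\nabla v_0|^2\qquad\text{for }s<\tfrac14 .
\]
Hence $\Theta_\nu(0,s)\le C(s^{2\alpha}+s^{-k}\lambda_*)\Phi_0$.

Finally, we use \eqref{D3} with $x=0$ and $r=\frac14$, together with \eqref{D6}. Adding the two estimates gives
\[
\Phi(0,s)\le C\big(s^{2\alpha}+s^{-2m}\lambda_*\big)\Phi_0\qquad\text{for }s<\tfrac14 .
\]
Choose first $s=8\tau$ and then $\lambda_*$ so that the coefficient is at most $\frac12$. This also fixes $\epsilon_1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:eps}}]
We may assume $B_{r_0}(x_0)=B_1$. Fix $x\in B_{1/2}$ and put $s_j=\tau^j/2$. For small $\epsilon_0$ we have $\Theta_\mu(x,s_0)\le2^k\theta\le\epsilon_1$.

Suppose that $\Theta_\mu(x,s_i)\le\epsilon_1$ for all $i<j$. Proposition \ref{prop:decay} gives $\Phi(x,s_i)\le C2^{-i}\theta$ for $i\le j$. Then \eqref{mono} gives, for $s_j\le r\le\frac12$,
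\[
\Theta_\mu(x,r)\le C\theta+C\sum_{i<j}\Theta_\nu(x,s_i)\le C\theta,
\]
with $C$ independent of $j$. If $C\epsilon_0\le\epsilon_1$, the induction continues for all $j$. So there is $\alpha'>0$ such that
\begin{equation}\label{morrey}
\Theta_\mu(x,r)\le C\theta,\qquad\Phi(x,r)\le C\theta r^{2\alpha'}\qquad\text{for }x\in B_{1/2},\ r\le\tfrac12 .
\end{equation}
Since $|\nabla v|\le|W|+C|\nabla u|$, Morrey's lemma shows that $(u,v)$ is H\"older continuous in $B_{1/2}$. Continuous weak solutions of a system with the quadratic structure noted before \eqref{quad} are smooth \cite[Chapter VI]{Gi}.

For the gradient bound we use Schoen's point selection \cite{Sch}. On a unit ball where $e\le C$, \eqref{quad} gives $|\Delta(u,v)|\le C|\nabla(u,v)|$. Linear elliptic estimates then bound $e$ at the center by $C\int e$. Let $x_1$ maximize $(\frac38-|x|)^2e(x)$ on $\overline{B_{3/8}}$. If the maximum were at least $4$, then with $r_1=e(x_1)^{-1/2}$ we would have $r_1^2e\le4$ on $B_{r_1}(x_1)$. After rescaling, \eqref{morrey} would give $1\le C\Theta_\mu(x_1,r_1)\le C\theta$, which is false for small $\epsilon_0$. Hence $e\le C$ on $B_{1/3}$, and the same linear estimate gives $e\le C\theta$ on $B_{1/4}$.
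\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $S$ be the complement in $\Omega$ of the largest open set on which $(u,v)$ is smooth. By Theorem \ref{thm:eps}, $\mu(B_r(x))>\epsilon_0r^k$ whenever $x\in S$ and $B_r(x)\subset\Omega$.

Let $S'\subset S$ be compact, and let $U_r$ be its $r$-neighborhood, for small $r$. If $n_r$ is the cardinality of a maximal $2r$-separated subset of $S'$, then
\[
n_rr^k\le\epsilon_0^{-1}\mu(U_r),\qquad|U_r|\le Cn_rr^m\le Cr^2\mu(U_r).
\]
Hence $|S'|=0$. Since $e\in L^1$, it follows that $\mu(U_r)\to0$. Thus $r^{-2}|U_r|\to0$ and $n_rr^{m-2}\to0$, and the second limit gives $H^{m-2}(S')=0$. Finally, $S$ is a countable union of compact sets.
\end{proof}

\section{Proof of Theorem \ref{thm:ex}}\label{sec:ex}

In this section we construct the example. Its image lies on an incomplete closed null geodesic, as occurs on the Clifton--Pohl torus.

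\begin{proof}[\textbf{Proof of Theorem \ref{thm:ex}}]
Equip $\R^2/\mathbb Z^2$ with the Lorentzian metric $2\,dy_1dy_2+g(y_2)\,dy_1^2$, where $g$ is smooth and periodic, $g(0)=0$ and $g'(0)=-2$. For $\psi\in W^{1,2}(B_1)$, the map $(\psi,0)$ is weakly harmonic exactly when
\begin{equation}\label{log}
\Delta\psi+|\nabla\psi|^2=0 .
\end{equation}
The pull-back metric vanishes identically, and so does the stress-energy tensor. Every such weakly harmonic map is therefore stationary.

Let $\{a_j\}$ be a sequence of distinct points dense in $B_1$, and put
\[
\psi_n=\log\Big(1+\sum_{j\le n}4^{-j}|x-a_j|^{2-m}\Big).
\]
Then $\psi_n\in W^{1,2}(B_1)$ solves \eqref{log} away from finitely many points. Near these points $|\nabla\psi_n|=O(|x-a_j|^{-1})$, so it solves \eqref{log} weakly in $B_1$. Moreover,
\[
|\nabla\psi_n|\le(m-2)\sum_{j\geq1}|x-a_j|^{-1}\min\{1,4^{-j}|x-a_j|^{2-m}\},
\]
and the $j$-th term has $L^2$ norm at most $C2^{-j}$. Both $\psi_n$ and $\nabla\psi_n$ converge almost everywhere, and $0\le\psi_n\le\sum_j4^{-j}|x-a_j|^{2-m}\in L^1(B_1)$. By dominated convergence and the Poincar\'e inequality, $\psi_n$ converges in $W^{1,2}(B_1)$ to a solution $\psi$ of \eqref{log}.

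This solution is essentially unbounded on every ball. The essential range of a $W^{1,2}$ function on a ball is an interval. Hence, on every ball, the essential range of $(\psi,0)$ is the whole circle $\{y_2=0\}$, and the map has no point of continuity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} W. Ai and M. Zhu, \emph{Regularity for Dirac-harmonic maps into certain pseudo-Riemannian manifolds}, arXiv:1807.11207.

\bibitem{All} W. K. Allard, \emph{An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math. \textbf{44} (1986), 1--28.

\bibitem{ADHR} A. Arroyo-Rabasa, G. De Philippis, J. Hirsch and F. Rindler, \emph{Dimensional estimates and rectifiability for measures satisfying linear PDE constraints}, Geom. Funct. Anal. \textbf{29} (2019), 639--658.

\bibitem{Be} F. Bethuel, \emph{On the singular set of stationary harmonic maps}, Manuscripta Math. \textbf{78} (1993), 417--443.

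\bibitem{CF} F. Chiarenza and M. Frasca, \emph{A remark on a paper by C. Fefferman}, Proc. Amer. Math. Soc. \textbf{108} (1990), 407--409.

\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. \textbf{72} (1993), 247--286.

\bibitem{DS} G. David and S. Semmes, \emph{Singular integrals and rectifiable sets in $\R^n$}, Ast\'erisque \textbf{193} (1991).

\bibitem{DGPR} G. De Philippis, L. Gennaioli, A. Pigati and F. Rindler, \emph{Scale-invariant bounds on thin sets for measures satisfying a first-order PDE and the anisotropic Michael--Simon inequality}, arXiv:2609.34573.

\bibitem{DP} G. De Philippis and A. Pigati, \emph{Michael--Simon inequality for anisotropic energies close to the area via multilinear Kakeya-type bounds}, arXiv:2601.10647.

\bibitem{DR} G. De Philippis and F. Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. \textbf{184} (2016), 1017--1039.

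\bibitem{Ev} L. C. Evans, \emph{Partial regularity for stationary harmonic maps into spheres}, Arch. Rational Mech. Anal. \textbf{116} (1991), 101--113.

\bibitem{FT} B. Firester and R. Tsiamis, \emph{The anisotropic Michael--Simon inequality}, arXiv:2608.31164.

\bibitem{Fr} J. Frehse, \emph{A discontinuous solution of a mildly nonlinear elliptic system}, Math. Z. \textbf{134} (1973), 229--230.

\bibitem{GR} L. Gennaioli and F. Rindler, \emph{Concentration phenomena and the Vanishing Mass Conjecture}, arXiv:2608.20899.

\bibitem{Gi} M. Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Princeton University Press, 1983.

\bibitem{Is1} T. Isobe, \emph{Optimal regularity of harmonic maps from a Riemannian manifold into a static Lorentzian manifold}, Pacific J. Math. \textbf{178} (1997), 71--93.

\bibitem{Is2} T. Isobe, \emph{Regularity of harmonic maps into a static Lorentzian manifold}, J. Geom. Anal. \textbf{8} (1998), 447--463.

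\bibitem{JLY} W. Jiang, C. Li and W. Yu, \emph{Prescribed singular sets for stationary harmonic maps}, arXiv:2609.21443.

\bibitem{LL} J. Li and L. Liu, \emph{Partial regularity of harmonic maps from a Riemannian manifold into a Lorentzian manifold}, Pacific J. Math. \textbf{299} (2019), 33--52; arXiv:1704.08673.

\bibitem{Lin} F.-H. Lin, \emph{Gradient estimates and blow-up analysis for stationary harmonic maps}, Ann. of Math. \textbf{149} (1999), 785--829.

\bibitem{NV} A. Naber and D. Valtorta, \emph{Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps}, Ann. of Math. \textbf{185} (2017), 131--227.

\bibitem{Ri} T. Rivi\`ere, \emph{Everywhere discontinuous harmonic maps into spheres}, Acta Math. \textbf{175} (1995), 197--226.

\bibitem{RS} T. Rivi\`ere and M. Struwe, \emph{Partial regularity for harmonic maps and related problems}, Comm. Pure Appl. Math. \textbf{61} (2008), 451--463.

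\bibitem{Sch} R. Schoen, \emph{Analytic aspects of the harmonic map problem}, Seminar on nonlinear partial differential equations, MSRI Publ. \textbf{2}, Springer, 1984, 321--358.

\bibitem{St} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{Zhu} M. Zhu, \emph{Regularity for harmonic maps into certain pseudo-Riemannian manifolds}, J. Math. Pures Appl. \textbf{99} (2013), 106--123.

\end{thebibliography}

\end{document}
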